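# Asymmetric Matrix Partition via a Signaling Game

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller who knows more than her buyers can profit from disclosing different information to each of them. The *asymmetric matrix partition* problem of Alon, Feldman, Gamzu and Tennenholtz asks for the revenue-maximizing way to do so. The problem is APX-hard. Constant-factor approximations are known when the values are binary or the prior is uniform, but the best known guarantee for general instances is $\Omega(1/\log m)$, where $m$ is the number of item types.

We give a deterministic polynomial-time $(1-1/e-\varepsilon)$-approximation for arbitrary values and priors. The algorithm treats each buyer's signal as the strategy of a player who is paid a reweighted Shapley value, and it runs approximate best response dynamics. Its efficiency rests on a structural theorem: $O(\varepsilon^{-1}\log\varepsilon^{-1})$ signals per buyer preserve a $1-\varepsilon$ fraction of the optimal revenue.

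We also consider a distributed version, in which each buyer is informed by a mediator with partial knowledge. There the algorithm achieves the same ratio in quasi-polynomial time, and beating $1-1/e$ by any constant is NP-hard.

## 1 Introduction

Much of the algorithmic work on signaling in markets concerns one public signal that all buyers observe [GNS07, EFG+14, MS12, CCD+15]. A seller who deals with buyers separately has more freedom. She can describe the item to each buyer at a different level of detail, and then make a take-it-or-leave-it offer to the one who values it most.

Consider, for example, an item that is equally likely to be of high or low quality. Two buyers each value high quality at \$100 and low quality at \$0. Telling both buyers the quality yields an expected revenue of \$50, and so does telling them nothing. Suppose instead that only the first buyer is told. The seller can now sell a high quality item to him for \$100, and a low quality item to the second buyer for \$50. Her expected revenue rises to \$75.

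Alon et al. [AFGT13] formalized the resulting optimization task as the asymmetric matrix partition problem. They proved that it is APX-hard, and gave constant-factor approximations when the values are binary or the prior is uniform. For general instances they obtained a ratio of $\Omega(1/\log m)$. Abed, Caragiannis and Voudouris [ACV18] improved the constants for binary values. To the best of our knowledge, it has remained open whether the general problem admits any constant-factor approximation.

We show that it does. Our starting point is an idea from the work of Feldman, Tennenholtz and Weinstein [FTW14] on distributed signaling games. They let several mediators choose partitions and paid each one his Shapley value in the revenue. They showed that this creates an exact potential game, so best response dynamics converge. In their setting the partitions are intersected into one public signal, and the equilibria can be very poor. In ours each partition reaches a single buyer, and equilibria are good. The remaining difficulty is that a player has exponentially many partitions to choose from. We overcome it by showing that he only needs partitions with a constant number of parts.

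### 1.1 Model

There is a set $I=[m]$ of item types, which we call items, and a set $B=[n]$ of buyers. The item for sale is drawn from a prior $\mu$ with full support. Buyer $i$ has value $v_{ij}\ge 0$ for item $j$. All numbers are rational and given explicitly. For $S\subseteq I$, let
$$w_i(S)=\sum_{j\in S}\mu(j)\,v_{ij}.$$
The *level* of a non-empty set $S$ for buyer $i$ is $w_i(S)/\mu(S)$, his expected value given that the item lies in $S$.

A *scheme* $\mathcal P=(\mathcal P_1,\dots,\mathcal P_n)$ specifies a partition of $I$ for each buyer. When item $j$ is drawn, buyer $i$ learns the part of $\mathcal P_i$ containing $j$. We write $a_{ij}=a_{ij}(\mathcal P_i)$ for the level of that part. As in [AFGT13], he accepts any price up to $a_{ij}$, so the revenue is
$$R(\mathcal P)=\sum_{j\in I}\mu(j)\max_{i\in B}a_{ij}.$$

We study two problems.

1. **AMP** (asymmetric matrix partition). Find a scheme maximizing $R$.
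2. **DAMP** (the distributed version). Following the information model of [FTW14], buyer $i$ is informed by a mediator whose knowledge is a given partition $\mathcal K_i$ of $I$. Find a scheme maximizing $R$ in which every part of $\mathcal P_i$ is a union of parts of $\mathcal K_i$.

We call the parts of $\mathcal K_i$ *atoms*, and a partition made of unions of atoms *feasible*. AMP is the special case in which all atoms are singletons. We write $\mathrm{OPT}$ for the optimal revenue.

### 1.2 Our Results

Throughout, $\varepsilon\in(0,1/2]$ is a constant. Our main result determines the approximability of AMP up to a constant factor.

**Theorem 1.1 (A constant-factor approximation).** *There is a deterministic polynomial-time $(1-1/e-\varepsilon)$-approximation algorithm for AMP.*

This also improves the ratio $1/2$ of [AFGT13] for general values under a uniform prior. The proof relies on the following theorem, whose bound does not depend on $n$, $m$, the values or the prior.

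**Theorem 1.2 (Few signals suffice).** *Every AMP instance has a scheme of revenue at least $(1-\varepsilon)\mathrm{OPT}$ in which each partition has $O(\varepsilon^{-1}\log\varepsilon^{-1})$ parts.*

One consequence is that the APX-hardness of AMP requires many buyers.

**Theorem 1.3 (Few buyers).** *For every fixed $n$, AMP has a polynomial-time approximation scheme.*

We do not know whether $1-1/e$ is the best possible constant for AMP. For the distributed version it is.

**Theorem 1.4 (Hardness of approximating DAMP).** *It is NP-hard to approximate DAMP within $1-1/e+\varepsilon$.*

**Theorem 1.5 (An algorithm for DAMP).** *There is a deterministic quasi-polynomial-time $(1-1/e-\varepsilon)$-approximation algorithm for DAMP.*

Both algorithms simulate a game in which player $i$ chooses $\mathcal P_i$. The game itself has the following guarantee, which adapts a result of Gairing [Gai09] on covering games.

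**Theorem 1.6.** *There is a payment rule for DAMP whose payments are non-negative and sum to at most the revenue, under which best response dynamics converge, and under which every pure Nash equilibrium has revenue at least $(1-1/e)\mathrm{OPT}$.*

### 1.3 Additional Related Work

The closest results are those of Abed et al. [ACV18]. For binary values they obtain $9/10$ under a uniform prior and $1-1/e$ under any prior. We do not improve these two bounds. Their second result reduces the problem to submodular welfare maximization, and we borrow from it the view that each item is owned by one buyer.

The connection between the Shapley value and potential functions goes back to Hart and Mas-Colell [HM89], and its use for players who choose signals is from [FTW14]. The reweighting we apply is not new. It yields the sharing rule of Gairing [Gai09], who also used best response dynamics as an approximation algorithm. It also underlies the local search of Filmus and Ward [FW14]. Our dynamic program uses standard knapsack rounding [IK75], and our hardness proof starts from a theorem of Chan [Cha16]. The main new ingredient is Theorem 1.2, which makes the dynamics implementable.

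For public signals in second price auctions, Ghosh et al. [GNS07] studied deterministic schemes. Emek et al. [EFG+14] and Miltersen and Sheffet [MS12] studied randomized ones, and Cheng et al. [CCD+15] gave an additive approximation scheme for Bayesian valuations.

## 2 Preliminaries

Let $R_0=\max_i w_i(I)$. We assume $R_0>0$, since otherwise all schemes are optimal. The next two observations follow directly from the definitions.

**Observation 2.1.** *Every partition $\mathcal P_i$ satisfies $\sum_j\mu(j)a_{ij}=w_i(I)\le R_0$. The silent scheme, in which $\mathcal P_i=\{I\}$ for all $i$, has revenue $R_0$. Hence $R_0\le \mathrm{OPT}$.*

Fix an optimal scheme. Assign each item $j$ to one buyer maximizing $a_{ij}$ in this scheme, and let $T_i$ be the set of items assigned to $i$. We say that $i$ *owns* these items. For a non-empty set $S$, define
$$\theta_i(S)=\frac{\mu(S\cap T_i)}{\mu(S)},\qquad \mathrm{val}_i(S)=\theta_i(S)\,w_i(S).$$
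We call $\theta_i(S)$ the *retention* of $S$. Note that $\mathrm{val}_i(S)$ also equals the level of $S$ times $\mu(S\cap T_i)$.

**Observation 2.2.** *Every scheme satisfies $R(\mathcal P)\ge\sum_i\sum_{S\in\mathcal P_i}\mathrm{val}_i(S)$. Equality holds for the fixed optimal scheme.*

Finally, $\eta\in(0,1/4]$ denotes a rational accuracy parameter.

## 3 The Computational Problem

We begin with the negative result (Subsection 3.1). We then show that few signals suffice (Subsection 3.2), and that a partition with few parts can be optimized efficiently (Subsection 3.3).

### 3.1 Hardness of approximating DAMP

Let $q\ge3$ be a prime, and let
$$\mathcal C=\{(\alpha x+\beta)_{x\in\mathbb F_q}:\alpha,\beta\in\mathbb F_q\}.$$
This is a subgroup of $\mathbb F_q^q$, and the coordinates of a uniformly random member are uniform and pairwise independent.

A *$\mathcal C$-instance* consists of disjoint variable sets $(V_x)_{x\in\mathbb F_q}$ and an explicit distribution $\lambda$ over constraints $\kappa=(y_x,b_x)_{x\in\mathbb F_q}$, where $y_x\in V_x$ and $b_x\in\mathbb F_q$. For an assignment $z$ of field elements to the variables, let $z(\kappa)=(z(y_x)-b_x)_{x\in\mathbb F_q}$. We use Chan's theorem on pairwise independent subgroups, with the soundness guarantee established in its proof.

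**Theorem 3.1 ([Cha16]).** *For every $\delta>0$, it is NP-hard to distinguish the following two cases for a $\mathcal C$-instance, where $\kappa\sim\lambda$.*

- *(Yes) Some assignment $z$ has $\Pr[z(\kappa)\in\mathcal C]\ge1-\delta$.*
- *(No) For every assignment $z$, the distribution of $z(\kappa)$ is within total variation distance $\delta$ of the uniform distribution on $\mathbb F_q^q$.*

The idea of the reduction is to create one buyer per variable. All buyers value only a single rare item, so they compete for it. A buyer can move his value elsewhere by pooling this item with one of $q$ atoms, which amounts to choosing a value for his variable.

Formally, take $\delta\le1/2$, and let $\deg(y)$ be the probability that a constraint contains $y$. We discard variables of degree zero and constraints of probability zero. Taking $\lceil1/\delta\rceil$ equally weighted disjoint copies of the instance preserves both cases, so we may assume $\deg(y)\le\delta$ for all $y$. Set
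$$\rho=\frac{\delta\min_y\deg(y)}{2q},\qquad s_y=\frac{(1-\rho)\deg(y)}{q}.$$
Then $\rho\le\delta s_y$ and $s_y\le\delta$. The DAMP instance consists of the following.

- **Items.** There is an item $\star$ of probability $\rho$. For each constraint $\kappa$ and each $\gamma\in\mathcal C$, there is an *ordinary* item $(\kappa,\gamma)$ of probability $(1-\rho)\lambda(\kappa)/q^2$.
- **Buyers.** Each variable $y$ is a buyer, with value $s_y/\rho$ for $\star$ and $0$ for all other items.
- **Atoms.** For $y\in V_x$ and $t\in\mathbb F_q$, let $X_{y,t}$ consist of the items $(\kappa,\gamma)$ such that $\kappa$ contains $y$ and $t-b_x=\gamma_x$. Let $Y_y$ consist of the ordinary items whose constraint does not contain $y$. The atoms of $y$ are $\{\star\}$, $Y_y$ and the sets $X_{y,t}$.

Observe that $w_y(I)=s_y=\mu(X_{y,t})$ for every $t$. We say that $z$ *covers* an ordinary item if the item lies in $X_{y,z(y)}$ for some $y$. Equivalently, $z$ covers $(\kappa,\gamma)$ if $z(\kappa)-\gamma$ has a zero coordinate.

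**Claim 3.2.** *In the Yes case, $\mathrm{OPT}\ge1-1/q-3\delta$.*

*Proof.* Let $z$ be the promised assignment, and give buyer $y$ the part $\{\star\}\cup X_{y,z(y)}$. Its level is $s_y/(s_y+\rho)\ge1/(1+\delta)$.

If $z(\kappa)\in\mathcal C$ and $\gamma$ is uniform in $\mathcal C$, then $z(\kappa)-\gamma$ is uniform in $\mathcal C$. With probability $1-1/q$ it is a non-constant affine function, and then it has a zero. The revenue is therefore at least
$$\frac{(1-\rho)(1-\delta)(1-1/q)}{1+\delta}\ge1-\frac1q-3\delta.\qquad\square$$

**Claim 3.3.** *In the No case, $\mathrm{OPT}\le1-(1-1/q)^q+3\delta$.*

*Proof.* Fix a feasible scheme. For buyer $y$, only the part containing $\star$ has positive level. Let $Z_y$ be the set of $t$ for which $X_{y,t}$ lies in this part. Choose $z(y)$ uniformly from $Z_y$, or arbitrarily if $Z_y$ is empty. There are three kinds of items to consider.

- The item $\star$ contributes at most $\max_y s_y\le\delta$ to the revenue.
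- If $j\in Y_y$, then $a_{yj}\le s_y/\mu(Y_y)=\deg(y)/(q(1-\deg(y)))\le\delta$.
- If $j\in X_{y,t}$, then $a_{yj}=0$ when $t\notin Z_y$, and $a_{yj}\le1/|Z_y|$ otherwise. In both cases $a_{yj}\le\Pr[z\text{ covers }j]$.

Thus the revenue is at most $2\delta$ plus the expected probability mass of the covered items. For fixed $z$ and $\gamma$, the No case implies that $z(\kappa)-\gamma$ has a zero coordinate with probability at most $1-(1-1/q)^q+\delta$. The claim follows. $\square$

*Proof of Theorem 1.4.* For large $q$ and small $\delta$, the bound of Claim 3.3 is less than $1-1/e+\varepsilon$ times the bound of Claim 3.2. The revenue of a scheme can be computed efficiently, so an algorithm with this ratio would distinguish the two cases of Theorem 3.1. $\square$

### 3.2 Few signals suffice

By Observation 2.2 we can treat each buyer separately, so we drop the index $i$. Parts of similar retention can be merged at little cost, even if their levels are very different.

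**Lemma 3.4.** *Let $\theta_0\in(0,1)$. Any family of disjoint sets of retention at least $\theta_0$ can be merged into at most $1+\log_{1+\eta}(1/\theta_0)$ sets, while the sum of their values decreases by a factor of at most $1+\eta$.*

*Proof.* For each integer $t\ge0$, merge the sets whose retention lies in $((1+\eta)^{-t-1},(1+\eta)^{-t}]$. The retention of the union is a weighted average of their retentions, so it lies in the same interval. Since $w$ is additive, the value of the union is at least $1/(1+\eta)$ times the sum of their values. $\square$

Parts of tiny retention may span many scales and carry all of the value, so we can neither discard them nor afford one part per scale. The next lemma replaces all of them by a single part. It collects their owned items and pools these with a prefix of the parts, taken in decreasing order of level.

**Lemma 3.5.** *Let $S_1,\dots,S_L$ be disjoint sets of retention less than $\eta^2$, and suppose $V=\sum_s\mathrm{val}(S_s)>0$. Then some $Q\subseteq\bigcup_sS_s$ has $\mathrm{val}(Q)\ge(1-2\eta)V$.*

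*Proof.* Order the sets so that their levels satisfy $\alpha_1\ge\dots\ge\alpha_L$. Let $U=T\cap\bigcup_sS_s$ and $r=\mu(U)>0$. Define
$$M_\ell=\sum_{s\le\ell}\mu(S_s),\qquad W_\ell=\sum_{s\le\ell}w(S_s),\qquad Q_\ell=U\cup S_1\cup\dots\cup S_\ell.$$
We have $Q_\ell\cap T=U$, $\mu(Q_\ell)\le r+M_\ell$ and $w(Q_\ell)\ge W_\ell$. Hence
$$\mathrm{val}(Q_\ell)\ge\frac{r\,W_\ell}{r+M_\ell}.\tag{1}$$

Since $r<\eta^2M_L$, there is a first index $\ell$ with $M_\ell>r/\eta$. Let $V'=\sum_{s<\ell}\mathrm{val}(S_s)$. There are two cases to consider.

- Suppose $V'\ge\eta V$. All retentions are below $\eta^2$, so $W_{\ell-1}\ge V'/\eta^2\ge V/\eta$. Since $M_{\ell-1}\le r/\eta$, inequality (1) gives
$$\mathrm{val}(Q_{\ell-1})\ge\frac V\eta\cdot\frac{\eta}{1+\eta}=\frac V{1+\eta}.$$
- Suppose $V'<\eta V$. Then
$$(1-\eta)V\le\sum_{s\ge\ell}\alpha_s\,\mu(S_s\cap T)\le\alpha_\ell\, r.$$
Also $W_\ell\ge\alpha_\ell M_\ell$ and $r<\eta M_\ell$. Inequality (1) now gives
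$$\mathrm{val}(Q_\ell)\ge\frac{\alpha_\ell\, r}{1+\eta}\ge\frac{1-\eta}{1+\eta}\,V.$$

Both bounds are at least $(1-2\eta)V$. $\square$

**Proposition 3.6.** *There is a feasible scheme of revenue at least $(1-2\eta)\mathrm{OPT}$ with at most $K$ parts per buyer, where*
$$K=\lfloor2\log_{1+\eta}(1/\eta)\rfloor+3\ \text{ for AMP},\qquad K=\lfloor\log_{1+\eta}(n/\eta)\rfloor+2\ \text{ for DAMP}.$$

*Proof.* Start from the fixed optimal scheme.

For AMP, apply Lemma 3.4 to each buyer's parts of retention at least $\eta^2$. Apply Lemma 3.5 to his other parts, if their total value is positive. Put all leftover items in one more part. Each buyer keeps a $1-2\eta$ fraction of his value, and Observation 2.2 completes the argument.

For DAMP we cannot use Lemma 3.5, since it may split atoms. Instead, apply Lemma 3.4 with $\theta_0=\eta/n$, and merge the remaining parts into one. Those parts had total value at most $(\eta/n)w_i(I)$ for buyer $i$. Over all buyers this is at most $\eta R_0\le\eta\,\mathrm{OPT}$. The revenue is therefore at least $\frac{1-\eta}{1+\eta}\mathrm{OPT}\ge(1-2\eta)\mathrm{OPT}$. $\square$

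Theorem 1.2 follows by taking $\eta=\Theta(\varepsilon)$ with $\eta\le\varepsilon/2$.

### 3.3 Optimizing over few signals

The next lemma finds a partition for one buyer that competes with every partition having few parts, once the levels of the competitor are slightly reduced.

**Lemma 3.7.** *Fix a buyer $i$ and non-decreasing functions $\varphi_j:\mathbb R_+\to\mathbb R_+$, for $j\in I$, that can be evaluated in polynomial time. In time $(m/\eta)^{O(K)}$ times a polynomial in the input size, one can find a feasible partition $\mathcal P'_i$ such that*
$$\sum_j\mu(j)\,\varphi_j\big(a_{ij}(\mathcal P'_i)\big)\ \ge\ \sum_j\mu(j)\,\varphi_j\big((1-2\eta)\,a_{ij}(\mathcal P^*_i)\big)$$
*for every feasible partition $\mathcal P^*_i$ with at most $K$ parts.*

*Proof.* Write $w=w_i$ and $D=m\lceil m/\eta\rceil$. A *guess* consists of a number of parts $K'\le K$ and, for each $k\le K'$, the following data:

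- a unit $\sigma_k$ of the form $\eta\mu(u)/m$, for an atom $u$;
- a unit $\tau_k$ that either equals $1$ or has the form $\eta w(u)/m$, for an atom $u$ with $w(u)>0$;
- integers $1\le M_k\le D$ and $0\le W_k\le D$.

There are $(m/\eta)^{O(K)}$ guesses. A feasible partition $(S_1,\dots,S_{K'})$ *matches* a guess if, for every $k$,
$$\sum_{u\subseteq S_k}\lceil\mu(u)/\sigma_k\rceil=M_k\qquad\text{and}\qquad\sum_{u\subseteq S_k}\lfloor w(u)/\tau_k\rfloor=W_k,$$
where the sums range over atoms. In that case the level of $S_k$ is at least $\beta_k=\tau_kW_k/(\sigma_kM_k)$. Define the *score* of the partition under the guess as $\sum_k\sum_{j\in S_k}\mu(j)\varphi_j(\beta_k)$. By monotonicity, the score is a lower bound on the true objective.

For a fixed guess the score is additive over atoms. Hence dynamic programming finds a matching partition of maximum score, if one exists. We process the atoms one at a time, and store the best partial score for each of the at most $(D+1)^{2K}$ vectors of partial sums. We output the partition of highest score over all guesses.

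Now let $\mathcal P_i^*=(S_1,\dots,S_{K'})$. Choose
$$\sigma_k=\frac\eta m\max_{u\subseteq S_k}\mu(u),\qquad\tau_k=\frac\eta m\max_{u\subseteq S_k}w(u),$$
except that $\tau_k=1$ if $w(S_k)=0$. The resulting sums $M_k$ and $W_k$ are at most $D$, so $\mathcal P_i^*$ matches this guess. Rounding changes each of at most $m$ terms by less than one unit. Therefore
$$\sigma_kM_k\le(1+\eta)\mu(S_k),\qquad\tau_kW_k\ge(1-\eta)w(S_k).$$
Thus $\beta_k$ is at least $1-2\eta$ times the level of $S_k$. The score of $\mathcal P^*_i$ is then at least the right-hand side of the lemma, and so is the score of our output. $\square$

*Proof of Theorem 1.3.* Take $K$ from Proposition 3.6, and make a guess for all $n$ buyers simultaneously. Let $\beta_{i,k}$ be the resulting lower bound on the level of part $k$ of buyer $i$. Process the items one at a time. For item $j$, choose a part $k_i$ for every buyer $i$, and add $\mu(j)\max_i\beta_{i,k_i}$ to the score.

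The dynamic program tracks at most $2nK$ partial sums, so the total time is $(m/\eta)^{O(nK)}$ times a polynomial. As above, the score never exceeds the revenue. The scheme of Proposition 3.6 matches a guess under which its score is at least $(1-2\eta)^2\mathrm{OPT}$. Taking $\eta\le\varepsilon/4$ completes the proof. $\square$

## 4 The Strategic Problem

The joint dynamic program is exponential in $n$. We now avoid it by letting the partitions be chosen by separate players. Subsection 4.1 defines their payments, Subsection 4.2 bounds the price of anarchy, and Subsection 4.3 turns the dynamics into an algorithm.

### 4.1 A reweighted Shapley mechanism

For $J\subseteq B$, let $R_J=\sum_j\mu(j)\max_{i\in J}a_{ij}$ be the revenue obtainable from the buyers in $J$, with $R_\varnothing=0$. Call a continuously differentiable probability density $h$ on $[0,1]$ *admissible* if $0\le h'\le h$.

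To pay player $i$, draw $s$ from $h$, and put each other player in $J$ independently with probability $s$. The payment is
$$\Pi_i(\mathcal P)=\mathbb E\big[R_{J\cup\{i\}}-R_J\big].$$
For $h\equiv1$ this is the Shapley value [Owe72], as used in [FTW14]. An increasing $h$ puts more weight on larger coalitions. For $k\ge1$, define
$$f(k)=\int_0^1h(s)(1-s)^{k-1}\,ds.$$

**Claim 4.1.** *The function $f$ is non-increasing and $f(1)=1$. For every $k\ge1$,*
$$kf(k)\le h(0)+f(k+1)\qquad\text{and}\qquad kf(k)\le1.$$

*Proof.* The first sentence is immediate. Integration by parts gives
$$kf(k)=h(0)+\int_0^1h'(s)(1-s)^k\,ds.$$
The first inequality follows from $h'\le h$. Since $h'\ge0$, the right-hand side is non-increasing in $k$, so $kf(k)\le f(1)=1$. $\square$

For an item $j$ and a threshold $t\ge0$, let $N_j(t)$ be the number of buyers $i$ with $a_{ij}>t$. Let $N^{-i}_j(t)$ be the same count without buyer $i$. Define
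$$\varphi_{ij}(x)=\int_0^xf\big(1+N_j^{-i}(t)\big)\,dt.$$
This function is non-decreasing, and it does not depend on $\mathcal P_i$.

**Lemma 4.2.** *The payments satisfy $\Pi_i(\mathcal P)=\sum_j\mu(j)\varphi_{ij}(a_{ij})$. The game has an exact potential $\Phi$ with $0\le\Phi\le nR_0$.*

*Proof.* Write $\max_{i\in J}a_{ij}=\int_0^\infty\mathbf 1[\exists i\in J:a_{ij}>t]\,dt$. Adding $i$ to $J$ changes the integrand exactly when $a_{ij}>t$ and $J$ contains none of the $N^{-i}_j(t)$ other buyers above $t$. The latter event has probability $f(1+N_j^{-i}(t))$. This proves the formula for $\Pi_i$.

Let $F(k)=f(1)+\dots+f(k)$, with $F(0)=0$, and set
$$\Phi(\mathcal P)=\sum_j\mu(j)\int_0^\infty F(N_j(t))\,dt.$$
We have $F(N_j(t))-F(N_j^{-i}(t))=\mathbf 1[a_{ij}>t]\,f(1+N^{-i}_j(t))$. Hence $\Phi-\Pi_i$ does not depend on $\mathcal P_i$, and $\Phi$ is an exact potential. Finally, $F(k)\le k$ and Observation 2.1 give $\Phi\le\sum_i\sum_j\mu(j)a_{ij}\le nR_0$. $\square$

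### 4.2 The price of anarchy

We compare a scheme with an arbitrary non-negative matrix of levels. This generality will absorb the factor $1-2\eta$ in Lemma 3.7.

**Lemma 4.3.** *For every scheme $\mathcal P$ and every non-negative matrix $(b_{ij})$,*
$$\sum_j\mu(j)\max_ib_{ij}\ \le\ (1+h(0))\,R(\mathcal P)+\sum_i\Big[\sum_j\mu(j)\varphi_{ij}(b_{ij})-\Pi_i(\mathcal P)\Big].$$

*Proof.* Every term is a $\mu$-weighted sum over $j$ of an integral over $t$, so it suffices to compare integrands. Fix $j$ and $t$. Let $k=N_j(t)$ and $\chi=\mathbf 1[\max_ib_{ij}>t]$.

- The integrand of the left-hand side is $\chi$, and that of $R(\mathcal P)$ is $\mathbf 1[k\ge1]$.
- The integrand of $\sum_i\Pi_i(\mathcal P)$ is $kf(k)$, read as $0$ when $k=0$.
- The integrand of $\sum_i\varphi_{ij}(b_{ij})$ is at least $\chi f(k+1)$, since $N_j^{-i}(t)\le k$ and $f$ is non-increasing.

It remains to check that
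$$\chi\,(1-f(k+1))+kf(k)\le(1+h(0))\,\mathbf 1[k\ge1].$$
For $k=0$ both sides vanish, because $f(1)=1$. For $k\ge1$ the left-hand side is at most $1-f(k+1)+kf(k)$, which is at most $1+h(0)$ by Claim 4.1. $\square$

*Proof of Theorem 1.6.* Take $h(s)=e^s/(e-1)$. The payments are non-negative, and they sum to at most $R(\mathcal P)$ because $kf(k)\le1$. The game is finite and has an exact potential, so best response dynamics converge.

Let $\mathcal P$ be a pure equilibrium, and let $(b_{ij})$ be the levels of an optimal scheme. Each bracket in Lemma 4.3 is the gain from a unilateral deviation, so it is non-positive. Hence $\mathrm{OPT}\le(1+h(0))R(\mathcal P)=\frac e{e-1}R(\mathcal P)$. $\square$

### 4.3 From the dynamics to an algorithm

To keep all numbers rational we truncate the exponential. Assume without loss of generality that $\varepsilon$ is rational. Let $\eta=\varepsilon/6$ and $d=\lceil1/\eta\rceil$, and set
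$$E=\sum_{l=0}^{d+1}\frac1{l!},\qquad h(s)=\frac1{E-1}\sum_{l=0}^d\frac{s^l}{l!}.$$
This density is admissible, and
$$f(k)=\frac1{E-1}\sum_{l=0}^d\frac{(k-1)!}{(k+l)!}.$$
Moreover, $e-E\le2/(d+2)!\le\eta$, so
$$\frac1{1+h(0)}=1-\frac1E\ge1-\frac1e-\eta.\tag{2}$$

**Algorithm 1: Signaling Dynamics**

1. Take $K$ from Proposition 3.6, and let $\mathcal P$ be the silent scheme.
2. For each buyer $i$, apply Lemma 3.7 to the current functions $(\varphi_{ij})_{j\in I}$, obtaining a partition $\mathcal P'_i$.
3. If some $i$ has $\Pi_i(\mathcal P'_i,\mathcal P_{-i})>\Pi_i(\mathcal P)+\eta R_0/n$, replace $\mathcal P_i$ by $\mathcal P'_i$ for one such $i$, and return to Step 2.
4. Otherwise, output $\mathcal P$.

**Observation 4.4.** *Algorithm 1 runs in time $(m/\eta)^{O(K)}$ times a polynomial in the input size.*

*Proof.* Each replacement raises $\Phi$ by more than $\eta R_0/n$. By Lemma 4.2, there are at most $n^2/\eta$ replacements. Each $\varphi_{ij}$ is piecewise linear, with slopes among $f(1),\dots,f(n)$ and breakpoints at levels of subsets of $I$. All these numbers have polynomial bit length, so the time bound of Lemma 3.7 applies to every call. $\square$

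We are now ready to prove the two algorithmic theorems, which we restate together.

**Theorems 1.1 and 1.5.** *There is a deterministic $(1-1/e-\varepsilon)$-approximation algorithm that runs in polynomial time for AMP and in quasi-polynomial time for DAMP.*

*Proof.* For AMP, $K$ is a constant, and for DAMP, $K=O(\log n)$. The running times therefore follow from Observation 4.4.

Let $\mathcal P$ be the output of Algorithm 1. Let $\mathcal P^*$ be the scheme of Proposition 3.6, and set $b_{ij}=(1-2\eta)\,a_{ij}(\mathcal P^*_i)$. By Lemmas 3.7 and 4.2 and the stopping rule, every buyer $i$ satisfies
$$\sum_j\mu(j)\varphi_{ij}(b_{ij})\le\Pi_i(\mathcal P'_i,\mathcal P_{-i})\le\Pi_i(\mathcal P)+\frac{\eta R_0}n.$$
Substituting into Lemma 4.3, we get
$$(1-2\eta)^2\,\mathrm{OPT}\le(1-2\eta)R(\mathcal P^*)\le(1+h(0))\,R(\mathcal P)+\eta R_0.$$
Since $R_0\le\mathrm{OPT}$, inequality (2) yields
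$$R(\mathcal P)\ge(1-5\eta)\Big(1-\frac1e-\eta\Big)\mathrm{OPT}\ge\Big(1-\frac1e-\varepsilon\Big)\mathrm{OPT}.\qquad\square$$

## 5 Discussion

We have shown that asymmetric matrix partition admits a constant-factor approximation for all values and priors. In view of the APX-hardness proved in [AFGT13], only the value of the constant remains undetermined. Theorem 1.4 indicates what an improvement would require. Our payments and dynamics apply equally to DAMP, so an efficient algorithm beating $1-1/e$ must exploit the seller's freedom to move individual items between parts. We use this freedom only in Lemma 3.5.

For DAMP, the constant $1-1/e$ is optimal unless NP has quasi-polynomial-time algorithms. We leave open whether it can be reached in polynomial time. For AMP, our running time is exponential in $\varepsilon^{-1}\log\varepsilon^{-1}$, and it would be interesting to know the smallest number of signals for which Theorem 1.2 holds.
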